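\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A one-step proof of a gradient estimate]{A one-step proof of the gradient estimate for weighted $p$-Laplacian equations with a gradient-dependent nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient estimate of Ching and C\^{\i}rstea for the positive solutions of
\[
{\rm div}\left(|x|^{\sigma}|\nabla u|^{p-2}\nabla u\right)=|x|^{-\tau}u^q|\nabla u|^m
\]
in a punctured domain of $\mathbb R^N$. The original proof applies Bernstein's method twice, first to $\log u$ and then to $u$. We show that the second application is unnecessary: a single maximum point of a cut-off of $|\nabla\log u|$ controls both $|\nabla u|/u$ and $|\nabla u|$. The computation at that point takes a few lines and needs no linearised operator. The argument works for $p>1$, $m,q\geq 0$ and $m+q>p-1$, with no restriction on $\sigma$ and $\tau$.
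\end{abstract}

\maketitle

\section{Introduction and main result}

A gradient bound that holds for all solutions of an elliptic equation, whatever their boundary values, is a basic source of compactness, Liouville theorems and information on singularities. This paper concerns such a bound for
\begin{equation}\label{eq}
{\rm div}\left(|x|^{\sigma}|\nabla u|^{p-2}\nabla u\right)=|x|^{-\tau}u^q|\nabla u|^m
\quad\text{in }\Omega^*:=\Omega\setminus\{0\},
\end{equation}
where $N\geq 2$ and $\Omega$ is a domain of $\mathbb R^N$ with $0\in\Omega$. We put
\[
k:=m+q-p+1,\qquad \ell:=q+1-\sigma-\tau,
\]
and our standing hypothesis is
\begin{equation}\label{hyp}
p>1,\qquad m,q\geq 0,\qquad k>0,\qquad \sigma,\tau\in\mathbb R.
\end{equation}
As in \cite{CC}, solutions belong to $C^2(\Omega^*)$ and satisfy \eqref{eq} classically. The letter $C$, with or without an index, stands for a positive constant determined by $m,N,p,q,\sigma$ and $\tau$.

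We prove the following statement.

\begin{theorem}\label{main}
Assume \eqref{hyp}. There is a constant $C=C(m,N,p,q,\sigma,\tau)$ such that, whenever $u$ is a positive solution of \eqref{eq} and $\overline{B_{2r_0}(0)}\subset\Omega$,
\begin{equation}\label{est}
|\nabla u(x)|\leq C|x|^{-\ell/k}\quad\text{for }0<|x|\leq r_0.
\end{equation}
When $\Omega=\mathbb R^N$, the bound \eqref{est} is valid at every $x\neq 0$.
\end{theorem}

This theorem is due to Ching and C\^{\i}rstea \cite[Theorem~1.1]{CC}. They also assume that $p\leq N+\sigma$ and $\ell>0$; neither condition is used here.

The standard route to such estimates is the method of Bernstein \cite{Be}, in which the differentiated equation is examined at a maximum point of a function of the gradient. When $q=0$, it was carried out by Lions \cite{Li} for $\Delta u=|\nabla u|^m$, by Nguyen \cite{Ng} with a weight on the right-hand side, and by Bidaut-V\'eron, Garc\'{\i}a-Huidobro and V\'eron \cite{BGV} for the $p$-Laplacian. Its application to $\log u$ is familiar from the estimate of Cheng and Yau \cite{CY} for positive harmonic functions, which Kotschwar and Ni \cite{KN} extended to $p$-harmonic functions; see \cite{PW} for a recent exposition. For \eqref{eq} with $\sigma=\tau=0$, He, Hu and Wang \cite{HHW} bound $|\nabla\log u|$ on manifolds by Moser iteration. For semilinear equations, Lu \cite{Lu} obtains logarithmic gradient estimates together with universal bounds on the solutions.

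The only earlier proof of \eqref{est} in this generality that we know is the one in \cite{CC}. It has two stages. A Bernstein argument for $\log u$ gives $|\nabla u|\leq Cu/|x|$, and this is fed into a second Bernstein argument for $u$, with another operator, another auxiliary function and another maximum point. Each operator is a linearisation of the equation, corrected by a term with a large coefficient. The required differential inequalities are obtained through three technical lemmas.

Our proof dispenses with the second stage. It rests on the identity
\begin{equation}\label{ab}
|\nabla u|^k=|x|^{\sigma+\tau}\,a\,b^q,\qquad\text{where}\quad
a:=|x|^{-\sigma-\tau}u^q|\nabla u|^{m+1-p},\quad b:=\frac{|\nabla u|}{u}.
\end{equation}
Let $\phi$ be a cut-off centred at $x_0$, and let $y$ be a maximum point of $\phi^\alpha b$. The computation that bounds $b(y)$ also bounds $a(y)$, and hence, by \eqref{ab}, it bounds $|\nabla u(y)|$. It remains to pass from $y$ to $x_0$. Maximality compares the values of $|\nabla u|/u$ at these two points, while the bound on $b$, once integrated, compares the values of $u$. A large enough exponent $\alpha$ absorbs the loss that occurs when $y$ is near the edge of the cut-off.

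We take from \cite{CC} the use of $\log u$ and the fact that $k>0$ gives a favourable sign. A term controlling $a$ is also present in their inequality for $\log u$, but it is discarded there. The point of this paper is that keeping it finishes the proof. We also work with $\log b$ instead of $b^2$, a standard device. The gradient of $\log b$ is known at $y$, so every term containing it is an error term, and no corrected operator or small parameter has to be chosen. The only result we quote is interior Schauder regularity, which justifies differentiating the equation.

\medskip
{\bf Structure of the paper.} Section~\ref{sec2} derives Theorem~\ref{main} from a pointwise inequality and records a further bound for $m>p-1$. The pointwise inequality, Lemma~\ref{point}, is proved in Section~\ref{sec3}.

\section{Proof of the main result}\label{sec2}

From now on \eqref{hyp} is in force and $u$ is a positive solution of \eqref{eq}. The function $b$ in \eqref{ab} is continuous in $\Omega^*$. On the open set $U:=\{x\in\Omega^*:\ b(x)>0\}$ we also use $a$ and $z:=\log b$. We have $z\in C^2(U)$, as recalled at the start of Section~\ref{sec3}.

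\begin{lemma}\label{one}
Let $\rho:=|x_0|>0$ and suppose that $D:=\overline{B_{\rho/4}(x_0)}\subset\Omega^*$. Then
\begin{equation}\label{two}
b(x_0)\leq C_1\rho^{-1}\qquad\text{and}\qquad b(x_0)\,\min_D u\leq C_1\rho^{-\ell/k}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $b(x_0)>0$. Set
\[
\phi(x):=1-\frac{16|x-x_0|^2}{\rho^2},\qquad \alpha:=\max\Big\{1,\frac{q+1}{k}\Big\}.
\]
In $D$ we have $0\leq\phi\leq 1$, $|\nabla\phi|\leq 8/\rho$ and $D^2\phi=-32\rho^{-2}I$. The function $\phi^\alpha b$ vanishes on $\partial D$ and is positive at $x_0$, so it attains its maximum over $D$ at an interior point $y\in U$. Then $z+\alpha\log\phi$ has a local maximum at $y$, and at this point
\[
|\nabla z|=\alpha\frac{|\nabla\phi|}{\phi}\leq\frac{8\alpha}{\rho\phi},\qquad
D^2z\leq\alpha\Big(\frac{\nabla\phi\otimes\nabla\phi}{\phi^2}-\frac{D^2\phi}{\phi}\Big)\leq\frac{96\alpha}{(\rho\phi)^2}\,I.
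\]
Since $3\rho/4\leq|y|\leq 5\rho/4$, the number $K:=10\alpha/(\rho\phi(y))$ satisfies
\begin{equation}\label{K}
|y|^{-1}\leq K,\qquad |\nabla z(y)|\leq K,\qquad D^2z(y)\leq K^2I.
\end{equation}
By Lemma~\ref{point}, these three inequalities imply $a(y)+b(y)\leq CK$, that is,
\begin{equation}\label{aty}
\phi(y)a(y)+\phi(y)b(y)\leq C\rho^{-1}.
\end{equation}
From \eqref{ab}, \eqref{aty} and $q\geq0$, we get
\begin{equation}\label{grady}
\phi(y)^{q+1}|\nabla u(y)|^k=|y|^{\sigma+\tau}\big(\phi(y)a(y)\big)\big(\phi(y)b(y)\big)^q\leq C\rho^{-\ell}.
\end{equation}
As $\phi(x_0)=1$, the choice of $y$ gives $b(x_0)\leq\phi(y)^\alpha b(y)$. Therefore, by the definition of $\alpha$,
\[
b(x_0)\leq\phi(y)b(y)\qquad\text{and}\qquad b(x_0)\,u(y)\leq\phi(y)^{(q+1)/k}|\nabla u(y)|.
\]
Together with \eqref{aty} and \eqref{grady}, this proves \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
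Let $0<\rho=|x_0|\leq r_0$ and $D=\overline{B_{\rho/4}(x_0)}$. For each $x\in D$, the ball $\overline{B_{|x|/4}(x)}$ lies in $B_{2r_0}(0)\setminus\{0\}$, because $(5/4)^2<2$. So the first inequality in \eqref{two} applies at every point of $D$, and $|\nabla\log u|\leq 4C_1/(3\rho)$ in $D$. Integration along the radii of $D$ yields
\begin{equation}\label{har}
u(x_0)\leq e^{C_1/3}\min_D u.
\end{equation}
The second inequality in \eqref{two} now gives
\[
|\nabla u(x_0)|=b(x_0)\,u(x_0)\leq C_1e^{C_1/3}\rho^{-\ell/k},
\]
which is \eqref{est}. If $\Omega=\mathbb R^N$, then $r_0$ is arbitrary.
\end{proof}

When $m>p-1$, the bound on $a$ itself can be carried from $y$ to $x_0$.

\begin{corollary}
In the setting of Theorem~\ref{main}, suppose that $s:=m+1-p>0$. Then
\[
u(x)^q\,|\nabla u(x)|^{s}\leq C|x|^{\sigma+\tau-1}\quad\text{for }0<|x|\leq r_0.
\]
\end{corollary}

\begin{proof}
Let $0<\rho=|x_0|\leq r_0$ and $b(x_0)>0$. The derivation of \eqref{aty} used only $\alpha\geq1$, so we may take $\alpha=\max\{1,1/s\}$ in it. Since $u^kb^s=u^q|\nabla u|^s=|x|^{\sigma+\tau}a$, we obtain
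\[
u(y)^k\,b(x_0)^s\leq\phi(y)^{\alpha s}\,u(y)^k\,b(y)^s\leq|y|^{\sigma+\tau}\phi(y)a(y)\leq C\rho^{\sigma+\tau-1}.
\]
By \eqref{har}, we can replace $u(y)$ by $u(x_0)$ on the left.
\end{proof}

\section{Auxiliary results}\label{sec3}

We first check that $u\in C^3(U)$, so that $z\in C^2(U)$. In $U$, equation \eqref{eq} reads
\[
\sum_{i,j=1}^N\Big(\delta_{ij}+(p-2)\frac{\partial_iu\,\partial_ju}{|\nabla u|^2}\Big)\partial_{ij}u
=a|\nabla u|-\sigma\frac{\langle x,\nabla u\rangle}{|x|^2}.
\]
The coefficient matrix has eigenvalues $1$ and $p-1$. Its entries and the right-hand side are smooth functions of $(x,u,\nabla u)$. By \cite[Lemma~6.16 and Theorem~6.17]{GT}, a $C^2$ solution of a linear uniformly elliptic equation whose coefficients and right-hand side are in $C^{n,1/2}_{\rm loc}$ belongs to $C^{n+2,1/2}_{\rm loc}$. We apply this with $n=0$ and then with $n=1$.

\begin{lemma}\label{point}
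If $y\in U$ and $K>0$ satisfy \eqref{K}, then $a(y)+b(y)\leq CK$.
\end{lemma}

\begin{proof}
Let $v:=\log u$, so that $|\nabla v|=b=e^z$ in $U$. With $\psi:=\sigma\log|x|+(p-1)v+(p-2)z$, equation \eqref{eq} becomes ${\rm div}(e^\psi\nabla v)=e^\psi ab$. Hence, in $U$,
\begin{equation}\label{v}
\Delta v=ab-(p-1)b^2-\langle Y,\nabla v\rangle,\qquad\text{where } Y:=(p-2)\nabla z+\sigma\frac{x}{|x|^2}.
\end{equation}
Moreover, the definitions of $a$ and $b$ give
\begin{equation}\label{logab}
\log(ab)=kv+(m+2-p)z-(\sigma+\tau)\log|x|.
\end{equation}

After a rotation about the origin, we have $\nabla v(y)=b(y)e_1$. All the formulas below are evaluated at $y$, and $O(t)$ denotes a quantity of absolute value at most $Ct$. We have $\partial_1v=b$ and $\partial_1\nabla v=\nabla b=b\nabla z$, while $|Y|=O(K)$ by \eqref{K}. Using \eqref{K} and \eqref{logab}, we differentiate the three terms on the right of \eqref{v}:
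\begin{align*}
b^{-1}\partial_1(ab)&=a\,\partial_1\log(ab)=kab+O(Ka),\\
b^{-1}\partial_1(b^2)&=2b\,\partial_1z=O(Kb),\\
b^{-1}\partial_1\langle Y,\nabla v\rangle&=\partial_1Y_1+\langle Y,\nabla z\rangle=(p-2)\partial_{11}z+O(K^2).
\end{align*}
Thus, with $E:=K(a+b+K)$, equation \eqref{v} yields
\begin{equation}\label{terms}
\frac{\partial_1\Delta v}{b}=kab-(p-2)\partial_{11}z+O(E),\qquad
\Big(\frac{\Delta v}{b}\Big)^2=\big(a-(p-1)b\big)^2+O(E).
\end{equation}
We divide Bochner's identity $\frac12\Delta|\nabla v|^2=|D^2v|^2+\langle\nabla v,\nabla\Delta v\rangle$ by $|\nabla v|^2=e^{2z}$ and use $|D^2v|^2\geq(\Delta v)^2/N$. This gives
\[
\Delta z+2|\nabla z|^2\geq\frac1N\Big(\frac{\Delta v}{b}\Big)^2+\frac{\partial_1\Delta v}{b}.
\]
Inserting \eqref{terms} and then using \eqref{K} and $p>1$, we find
\begin{equation}\label{coercive}
\frac1N\big(a-(p-1)b\big)^2+kab\leq(p-1)\partial_{11}z+\sum_{i=2}^N\partial_{ii}z+CE\leq C_2E.
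\end{equation}
Let $S:=a+(p-1)b$. Since $k>0$ and $ab>0$, it follows from \eqref{coercive} that
\[
S^2=\big(a-(p-1)b\big)^2+4(p-1)ab\leq C_3K(S+K).
\]
So either $S\leq K$ or $S\leq 2C_3K$, and the lemma follows.
\end{proof}

\end{document}
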